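\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\balp}{\boldsymbol{\alpha}}
\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rational lines on diagonal cubic hypersurfaces]{An elementary count of rational lines on diagonal cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yeon's asymptotic formula for the number of rational lines on a diagonal cubic hypersurface in $s\geq 19$ variables. The known proofs rest on decoupling for the Parsell--Vinogradov system, a shifting variables argument and pruning. We replace all three by an elementary bound for the eighteenth moment of the underlying exponential sum, which needs only the divisor bound and Hua's lemma in one variable.
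\end{abstract}

\maketitle

\section{Introduction}

Linear spaces on varieties have been studied since Brauer \cite{Bra} and Birch \cite{Bir} used them to solve systems of forms by induction. They can also be counted by the circle method; see Brandes \cite{Bran} for general forms and Parsell \cite{P00,P09,P12} for diagonal ones.

This note concerns lines on the hypersurface
\begin{equation}\label{cubic}
c_1z_1^3+\dots+c_sz_s^3=0,
\end{equation}
whose coefficients are fixed non-zero integers. Expanding in powers of $t$ shows that $\bx+t\by$ satisfies \eqref{cubic} identically precisely when
\begin{equation}\label{system}
\sum_{i=1}^s c_ix_i^{3-k}y_i^k=0\qquad(0\leq k\leq 3).
\end{equation}
Write $N_s(X)$ for the number of integer solutions of \eqref{system} with all $|x_i|,|y_i|\leq X$. We give a new proof of the following theorem of Yeon \cite[Theorem 1.1]{Y}.

\begin{theorem}\label{main}
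Let $s\geq 19$. There is a constant $\sigma=\sigma_{\boldsymbol c}>0$ such that, for every fixed $\delta<1/200$,
\begin{equation}\label{asymp}
N_s(X)=\sigma X^{2s-12}+O(X^{2s-12-\delta}).
\end{equation}
\end{theorem}

A formula of the shape \eqref{asymp} was obtained for $s\geq 29$ by Parsell \cite{P12}, through Weyl differencing and a Hua-type iteration. Zhao \cite{Z} reached $s\geq 21$ using the cubic case of Vinogradov's mean value theorem. Yeon's proof for $s\geq 19$ starts from the decoupling theorem of Bourgain, Demeter and Guo \cite{BDG}. It extracts a minor arc saving by shifting variables, and then prunes. Parsell and Yeon \cite{PY} have since reached $s\geq 18$ by refining that argument with a second dissection into arcs. We do not recover the case $s=18$. Our purpose is to show that Theorem \ref{main} needs neither decoupling nor any form of Vinogradov's mean value theorem, and that one dissection into arcs is enough.

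Throughout, $X$ is large, $e(z)=e^{2\pi iz}$, $\T=\R/\Z$, and $|\cdot|$ is the maximum norm. Statements involving $\eps$ hold for every $\eps>0$. Implied constants may depend on $s$, $\boldsymbol c$ and $\eps$.

\section{Preliminary}\label{sec2}

Here we set up the circle method, list the results that we quote, and reduce Theorem \ref{main} to two lemmas. Put
\[
\phi_{\balp}(x,y)=\alpha_1x^3+\alpha_2x^2y+\alpha_3xy^2+\alpha_4y^3,
\qquad
F(\balp)=\sum_{|x|,|y|\leq X}e(\phi_{\balp}(x,y)).
\]
Let $Q=X^{1/12}$. The major arcs $\mathfrak N\subset\T^4$ are the union of the disjoint boxes
\[
|\balp-\ba/q|\leq QX^{-3}\qquad(1\leq a_1,\dots,a_4\leq q\leq Q,\quad (q,\ba)=1),
\]
and the minor arcs are $\mathfrak n=\T^4\setminus\mathfrak N$. Orthogonality gives
\begin{equation}\label{split}
N_s(X)=\int_{\mathfrak N}\prod_{j=1}^sF(c_j\balp)\,d\balp+\int_{\mathfrak n}\prod_{j=1}^sF(c_j\balp)\,d\balp .
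\end{equation}

We quote four classical results. In (B) and (C), $g(x)=\lambda x^3+\cdots$ is a real polynomial of degree at most $3$, and the bounds are uniform in $g$.

\begin{itemize}
\item[(A)] \emph{Hua's lemma} \cite[Lemma 2.5]{V}. For $k=2,3$,
\[
\int_0^1\Bigl|\sum_{1\leq z\leq P}e(\theta z^3)\Bigr|^{2^k}d\theta\ll P^{2^k-k+\eps}.
\]
\item[(B)] \emph{Weyl's inequality} \cite[Lemma 2.4]{V}. If $(b,r)=1$ and $|\lambda-b/r|\leq r^{-2}$, then the sum of $e(g(x))$ over at most $P$ consecutive integers is
\[
\ll P^{1+\eps}(r^{-1}+P^{-1}+rP^{-3})^{1/4}.
\]
\item[(C)] \emph{Complete sums and integrals} \cite[Theorems 7.1 and 7.3]{V}. If $g$ has integer coefficients, then $\sum_{x=1}^q e(g(x)/q)\ll (q,\lambda)^{1/3}q^{2/3+\eps}$. If $\lambda\neq0$, then the integral of $e(g(\xi))$ over any bounded interval is $O(|\lambda|^{-1/3})$.
\item[(D)] \emph{Lewis's theorem} \cite{L}. A diagonal cubic form in seven variables with integer coefficients has a non-trivial zero in every $\Q_p$.
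\end{itemize}

We apply (B) and (C) after the substitution $y\mapsto y+tx$, since the coefficient of $x^3$ in $\phi_{\balp}(x,y+tx)$ is $\phi_{\balp}(1,t)$. By Lagrange interpolation, there are fixed integers $n_{it}$ with
\begin{equation}\label{lagrange}
6\alpha_i=\sum_{t=0}^3n_{it}\,\phi_{\balp}(1,t)\qquad(1\leq i\leq4).
\end{equation}

To describe the main term, let
\[
S(q,\ba)=\sum_{x,y=1}^qe(\phi_{\ba}(x,y)/q),\qquad
S(q)=\sum_{\substack{\ba\bmod q\\(q,\ba)=1}}\prod_{j=1}^sq^{-2}S(q,c_j\ba),\qquad
\mathfrak S=\sum_{q=1}^\infty S(q),
\]
and
\[
W(\bgam)=\int_{[-1,1]^2}e(\phi_{\bgam}(\xi,\eta))\,d\xi\,d\eta,\qquad
\mathfrak J=\int_{\R^4}\prod_{j=1}^sW(c_j\bgam)\,d\bgam .
\]
The first lemma is standard (compare \cite{P09,Z}), and the existence of the local solutions that it needs goes back to \cite[Lemma 5.1]{P00}. We include a proof for completeness.

\begin{lemma}\label{major}
For $s\geq19$, both $\mathfrak S$ and $\mathfrak J$ converge absolutely and are positive, and
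\[
\int_{\mathfrak N}\prod_{j=1}^sF(c_j\balp)\,d\balp=\mathfrak S\mathfrak JX^{2s-12}+O(X^{2s-12-1/12}).
\]
\end{lemma}

\begin{proof}
\emph{Convergence.} Let $(q,\ba)=1$. By \eqref{lagrange}, for each prime $p\mid q$ there is an integer $t_p$ with $\operatorname{ord}_p\phi_{\ba}(1,t_p)\leq\operatorname{ord}_p6$. Choose $t$ congruent to $t_p$ modulo $p^2$ for all these $p$. Then $(q,\phi_{\ba}(1,t))$ divides $6$, so the substitution $y\mapsto y+tx$ and (C) give $S(q,c_j\ba)\ll q^{5/3+\eps}$. Similarly, some $t\in\{0,1,2,3\}$ has $|\phi_{\bgam}(1,t)|\gg|\bgam|$, and (C) gives $W(c_j\bgam)\ll(1+|\bgam|)^{-1/3}$. As $s>18$, it follows that
\begin{equation}\label{tails}
S(q)\ll q^{-2},\qquad\prod_{j=1}^sW(c_j\bgam)\ll(1+|\bgam|)^{-6}.
\end{equation}

\emph{The asymptotic formula.} Let $\balp=\ba/q+X^{-3}\bgam$ with $q,|\bgam|\leq Q$. Split $x,y$ into classes modulo $q$ and compare the sum over each class with an integral. The gradient of $\phi_{X^{-3}\bgam}$ is $O(Q/X)$ in the range of summation, so
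\[
F(c_j\balp)=X^2q^{-2}S(q,c_j\ba)W(c_j\bgam)+O(XQ^2).
\]
Since $\mathfrak N$ has measure $O(Q^9X^{-12})$, the integral in the lemma equals
\[
X^{2s-12}\sum_{q\leq Q}S(q)\int_{|\bgam|\leq Q}\prod_{j=1}^sW(c_j\bgam)\,d\bgam+O(X^{2s-13}Q^{11}).
\]
By \eqref{tails}, completing the sum and the integral costs $O(X^{2s-12}Q^{-1})$.

\emph{Positivity.} Let $\Phi(\bx,\by)$ be the vector of the four forms in \eqref{system}. Over $\R$, and by (D) over each $\Q_p$, choose non-trivial zeros $\bx$ and $\by$ of \eqref{cubic} supported on the indices $1,\dots,7$ and $8,\dots,14$ respectively. Then $\Phi(\bx,\by)=0$. If $x_i\neq0$ and $y_k\neq0$, the Jacobian matrix of $\Phi$ with respect to $x_i,y_i,x_k,y_k$ is diagonal, with non-zero entries $3c_ix_i^2$, $c_ix_i^2$, $c_ky_k^2$, $3c_ky_k^2$. After scaling, we have non-singular zeros of $\Phi$ in $(-1,1)^{2s}$ and in each $\Z_p^{2s}$. By the real and $p$-adic implicit function theorems, for small $\rho$ and large $n$,
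\begin{align*}
\rho^{-4}\operatorname{mes}\{(\bx,\by)\in[-1,1]^{2s}:|\Phi(\bx,\by)|\leq\rho\}&\gg1,\\
p^{4n}\operatorname{mes}\{(\bx,\by)\in\Z_p^{2s}:\Phi(\bx,\by)\equiv0\bmod p^n\}&\gg_p1.
\end{align*}
The integrable function $\prod_jW(c_j\bgam)$ is the Fourier transform of the image under $\Phi$ of Lebesgue measure on $[-1,1]^{2s}$. That image therefore has a continuous density, whose value at the origin is $\mathfrak J$. Hence the first bound gives $\mathfrak J>0$. By orthogonality, the left side of the second bound is $\sum_{k=0}^nS(p^k)$. Since $S(q)$ is multiplicative, $\mathfrak S=\prod_p\sum_{k\geq0}S(p^k)$ is an absolutely convergent product of positive factors.
\end{proof}

\begin{lemma}\label{minor}
For $s\geq19$,
\[
\int_{\mathfrak n}\prod_{j=1}^s|F(c_j\balp)|\,d\balp\ll X^{2s-12-1/200+\eps}.
\]
\end{lemma}

Inserting the two lemmas into \eqref{split} proves Theorem \ref{main}, with $\sigma=\mathfrak S\mathfrak J$. In Section \ref{sec4} we deduce Lemma \ref{minor} from Weyl's inequality and the estimate
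\begin{equation}\label{eighteen}
\int_{\T^4}|F(\balp)|^{18}\,d\balp\ll X^{24+\eps}.
\end{equation}
A bound of this strength also follows from the work in \cite{PY}, and thus from decoupling. The new part of this note is its elementary proof in Section \ref{sec3}.

The idea is to read \eqref{system} as a single identity between cubes of linear forms. Differencing with a shift $h$, itself a linear form, produces multiples of $h$. These disappear when we evaluate the identity at the zero of $h$. For typical $h$ this evaluation is essentially injective on our linear forms. It leaves one ordinary cubic equation in integers of size $X^2$, for which Hua's lemma saves $X^6$ rather than $X^3$.

The inductive scheme is Hua's \cite{H}, and versions for sums in several variables were developed by Wooley \cite{W99} and Parsell \cite{P12}. Treating a pair of integers as a linear polynomial is also the starting point of \cite{W26}, where the method is efficient congruencing. Yeon \cite[Lemma 4.1]{Y} applies Hua's lemma to the two equations that correspond to evaluation at $(1,0)$ and $(0,1)$. Our gain comes from letting the point of evaluation move with $h$.

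\section{Differencing and evaluation argument}\label{sec3}

Let $\cL(Y)$ be the set of linear forms $\ell=xu+yv\in\Z[u,v]$ with $|x|,|y|\leq Y$, and write $\phi_{\balp}(\ell)=\phi_{\balp}(x,y)$. Since
\[
\ell^3=x^3u^3+3x^2y\,u^2v+3xy^2\,uv^2+y^3v^3,
\]
the integral of $e(\sum_i\pm\phi_{\balp}(\ell_i))$ over $\T^4$ is $1$ if $\sum_i\pm\ell_i^3=0$, and is $0$ otherwise. The symmetry $\ell\mapsto-\ell$ shows that $F$ is real. Thus, for even $n$,
\[
I_n:=\int_{\T^4}|F(\balp)|^n\,d\balp=\#\{(\ell_1,\dots,\ell_n)\in\cL(X)^n:\ell_1^3+\dots+\ell_n^3=0\}.
\]

Let $\cP$ consist of one vector from each pair $\pm\bp$ of primitive vectors in $\Z^2$ with $|\bp|\leq2X$. Every non-zero form in $\cL(2X)$ vanishes at exactly one point of $\cP$, which we call its zero. Put $w_{\bp}=X/|\bp|$, so that $\frac12\leq w_{\bp}\leq X$. We use three simple facts.

\begin{itemize}
\item[(i)] For $\bp\in\cP$ and $z\in\Z$, there are $O(w_{\bp})$ forms $\ell\in\cL(2X)$ with $\ell(\bp)=z$. Indeed, any two differ by an integer multiple of $p_2u-p_1v$.
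\item[(ii)] We have $\sum_{\bp\in\cP}w_{\bp}^2\ll X^2\log X$, because $O(k)$ points have $|\bp|=k$.
\item[(iii)] A non-zero quadratic or cubic form with integer coefficients of size $O(X^3)$ has $O(X^\eps)$ linear divisors in $\Z[u,v]$. Indeed, by Gauss's lemma each is a divisor of the content times one of at most three primitive linear factors.
\end{itemize}

For $\bp\in\cP$, let $V_n(\bp)$ count the tuples $(\ell_1,\dots,\ell_n)\in\cL(X)^n$ with
\[
\ell_1(\bp)^3+\dots+\ell_n(\bp)^3=0.
\]

\begin{lemma}\label{evaluate}
If $k\in\{2,3\}$ and $n\geq2^k$ is fixed, then $V_n(\bp)\ll X^{2n-2k+\eps}w_{\bp}^k$.
\end{lemma}

\begin{proof}
The integers $z_i=\ell_i(\bp)$ satisfy $|z_i|\leq P$, where $P=2X|\bp|=2X^2/w_{\bp}$. By (A), with the trivial bound for the other $n-2^k$ exponential sums, the equation $z_1^3+\dots+z_n^3=0$ has $O(P^{n-k+\eps})$ such solutions. By (i), each comes from $O(w_{\bp}^n)$ tuples of forms.
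\end{proof}

For a quadratic form $G\in\Z[u,v]$, let $r_j(G)$ be the number of representations
\[
G=a_1b_1+\dots+a_jb_j\qquad(a_i,b_i\in\cL(2X)).
\]

\begin{lemma}\label{reps}
For $j=1,2$ we have $r_j(0)\ll X^{2j+\eps}$, and $r_j(G)\ll X^{2j-2+\eps}$ uniformly for $G\neq0$.
\end{lemma}

\begin{proof}
We may suppose that $G$ has coefficients $O(X^2)$. Clearly $r_1(0)\ll X^2$, and (iii) gives $r_1(G)\ll X^\eps$ for $G\neq0$. Hence
\[
r_2(0)=\sum_Gr_1(G)r_1(-G)\ll X^4+X^\eps\sum_Gr_1(G)\ll X^{4+\eps}.
\]

Now let $a_1b_1+a_2b_2=G\neq0$. At most $2r_1(0)r_1(G)\ll X^{2+\eps}$ solutions have $a_1b_1=0$ or $a_2b_2=0$. Among the others, the case $j=1$ shows that either of the pairs $(a_1,b_1)$, $(a_2,b_2)$ determines the other up to $O(X^\eps)$ choices. So it suffices to confine one of the pairs to $O(X^{2+\eps})$ possibilities.

Suppose that $G$ vanishes at the zeros of both $a_1$ and $b_1$. As $G$ has at most two zeros in $\cP$, (i) leaves $O(X^2)$ choices for $(a_1,b_1)$. Otherwise there is a point $\bp\in\cP$ with $a_1(\bp)b_1(\bp)=0\neq G(\bp)$, and then
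\[
a_2(\bp)b_2(\bp)=G(\bp)\neq0.
\]
For each $\bp$, the divisor bound and (i) leave $O(X^\eps w_{\bp}^2)$ choices for $(a_2,b_2)$. By (ii), the total over $\bp$ is $O(X^{2+\eps})$.
\end{proof}

The last assertion of the next lemma is \eqref{eighteen}.

\begin{lemma}\label{moments}
We have $I_6\ll X^{6+\eps}$, $I_{10}\ll X^{12+\eps}$ and $I_{18}\ll X^{24+\eps}$.
\end{lemma}

\begin{proof}
\emph{The sixth moment.} Taking $\bp=\pm(1,\lfloor X\rfloor)$ in Lemma \ref{evaluate} gives $I_4\leq V_4(\bp)\ll X^{4+\eps}$. So $O(X^{6+\eps})$ of the solutions counted by $I_6$ have $\ell_5+\ell_6=0$.

In any other solution, the form $h=\ell_5+\ell_6$ has a zero $\bp\in\cP$, and $(\ell_1,\dots,\ell_4)$ is counted by $V_4(\bp)$. These four forms determine the non-zero cubic $C=\ell_5^3+\ell_6^3$. As $h$ divides $C$, there are $O(X^\eps)$ choices for $h$ by (iii). The identity $4C=h(h^2+3(\ell_5-\ell_6)^2)$ then fixes $\ell_5-\ell_6$ up to sign. By Lemma \ref{evaluate} and (ii),
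\[
I_6\ll X^{6+\eps}+X^\eps\sum_{\bp\in\cP}V_4(\bp)\ll X^{6+\eps}+X^{4+\eps}\sum_{\bp\in\cP}w_{\bp}^2\ll X^{6+\eps}.
\]

\emph{The inductive step.} Let $j\in\{1,2\}$ and $n=4j+2$. We show that
\begin{equation}\label{step}
I_{4j+2}\ll X^{6j+\eps}\quad\text{implies}\quad I_{8j+2}\ll X^{12j+\eps}.
\end{equation}
Applying this with $j=1$ and then with $j=2$ finishes the proof. Write
\[
|F(\balp)|^2=\sum_{h\in\cL(2X)}T_h(\balp),\qquad
T_h(\balp)=\sum_{m:\ m,\,m+h\in\cL(X)}e\bigl(\phi_{\balp}(m+h)-\phi_{\balp}(m)\bigr),
\]
and consider the weighted norm
\[
\|T\|=\Bigl(\int_{\T^4}|T(\balp)|^{2j}|F(\balp)|^n\,d\balp\Bigr)^{1/(2j)}.
\]
By the triangle inequality,
\begin{equation}\label{triangle}
I_{8j+2}^{1/(2j)}=\bigl\||F|^2\bigr\|\leq\sum_{h\in\cL(2X)}\|T_h\|.
\end{equation}
The hypothesis of \eqref{step} gives $\|T_0\|\ll X^2I_n^{1/(2j)}\ll X^{5+\eps}$.

Let $h\neq0$ have the zero $\bp$. If $m$ and $m'$ both occur in the sum $T_h$, then
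\[
\bigl((m+h)^3-m^3\bigr)-\bigl((m'+h)^3-m'^3\bigr)=3hab,
\]
where $a=m-m'$ and $b=m+m'+h$ lie in $\cL(2X)$ and determine $m$ and $m'$. By orthogonality, $\|T_h\|^{2j}$ is therefore at most the number of solutions of
\[
3h(a_1b_1+\dots+a_jb_j)+\ell_1^3+\dots+\ell_n^3=0
\]
with $a_i,b_i\in\cL(2X)$ and $\ell_i\in\cL(X)$. The tuple $(\ell_1,\dots,\ell_n)$ determines $G=a_1b_1+\dots+a_jb_j$. If $G=0$, this tuple is counted by $I_n$. In every case, evaluation at $\bp$ shows that it is counted by $V_n(\bp)$. We apply Lemma \ref{reps}, and Lemma \ref{evaluate} with $k=j+1$, to obtain
\begin{align*}
\|T_h\|^{2j}&\leq r_j(0)I_n+V_n(\bp)\max_{G\neq0}r_j(G)\\
&\ll X^{2j+\eps}X^{6j}+X^{6j+2+\eps}w_{\bp}^{j+1}X^{2j-2}\ll X^{8j+\eps}w_{\bp}^{2j}.
\end{align*}
Thus $\|T_h\|\ll X^{4+\eps}w_{\bp}$. By (i), each $\bp$ is the zero of $O(w_{\bp})$ forms $h$. So \eqref{triangle} and (ii) give
\[
I_{8j+2}^{1/(2j)}\ll X^{5+\eps}+X^{4+\eps}\sum_{\bp\in\cP}w_{\bp}^2\ll X^{6+\eps},
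\]
which proves \eqref{step}.
\end{proof}

\section{Proof of Lemma \ref{minor}}\label{sec4}

With \eqref{eighteen} available, any power saving on the minor arcs is sufficient.

\begin{lemma}\label{weyl}
If $c$ is one of the coefficients $c_j$ and $\balp\in\mathfrak n$, then $F(c\balp)\ll X^{2-1/200+\eps}$.
\end{lemma}

\begin{proof}
Put $R=X^{1/50}$. For $t=0,1,2,3$, Dirichlet's theorem gives coprime integers $b_t,r_t$ with
\[
1\leq r_t\leq X^3/R,\qquad|r_tc\,\phi_{\balp}(1,t)-b_t|\leq RX^{-3}.
\]
Suppose that all $r_t\leq R$, and let $q=6|c|r_0r_1r_2r_3\ll R^4$. By \eqref{lagrange}, each $q\alpha_i$ is within $O(R^4X^{-3})$ of an integer. Since $R^4=o(Q)$, removing common factors shows that $\balp\in\mathfrak N$, which is a contradiction.

Hence $r_t>R$ for some $t$. For this $t$, write
\[
F(c\balp)=\sum_{|y|\leq4X}\ \sum_{x:\ |x|,\,|y+tx|\leq X}e\bigl(c\,\phi_{\balp}(x,y+tx)\bigr).
\]
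Each inner sum runs over at most $2X+1$ consecutive integers, and its phase has leading coefficient $c\,\phi_{\balp}(1,t)$. By (B), it is $O(X^{1+\eps}R^{-1/4})$. Summing over $y$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{minor}]
Apply Lemma \ref{weyl} to the factor with $j=19$, the trivial bound $O(X^2)$ to those with $j>19$, and H\"older's inequality to the first eighteen. Each map $\balp\mapsto c_j\balp$ preserves the measure on $\T^4$, so Lemma \ref{moments} gives
\[
\int_{\mathfrak n}\prod_{j=1}^s|F(c_j\balp)|\,d\balp\ll X^{2(s-18)-1/200+\eps}I_{18}\ll X^{2s-12-1/200+\eps}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bir} B. J. Birch, \emph{Homogeneous forms of odd degree in a large number of variables}, Mathematika \textbf{4} (1957), 102--105.

\bibitem{BDG} J. Bourgain, C. Demeter and S. Guo, \emph{Sharp bounds for the cubic Parsell--Vinogradov system in two dimensions}, Adv. Math. \textbf{320} (2017), 827--875.

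\bibitem{Bran} J. Brandes, \emph{Forms representing forms and linear spaces on hypersurfaces}, Proc. London Math. Soc. (3) \textbf{108} (2014), 809--835.

\bibitem{Bra} R. Brauer, \emph{A note on systems of homogeneous algebraic equations}, Bull. Amer. Math. Soc. \textbf{51} (1945), 749--755.

\bibitem{H} L.-K. Hua, \emph{On Waring's problem}, Quart. J. Math. Oxford \textbf{9} (1938), 199--202.

\bibitem{L} D. J. Lewis, \emph{Cubic congruences}, Michigan Math. J. \textbf{4} (1957), 85--95.

\bibitem{P00} S. T. Parsell, \emph{The density of rational lines on cubic hypersurfaces}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5045--5062.

\bibitem{P09} S. T. Parsell, \emph{Asymptotic estimates for rational linear spaces on hypersurfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2929--2957.

\bibitem{P12} S. T. Parsell, \emph{Hua-type iteration for multidimensional Weyl sums}, Mathematika \textbf{58} (2012), 209--224.

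\bibitem{PY} S. T. Parsell and K. Yeon, \emph{On the density of rational lines on diagonal cubic hypersurfaces, II}, arXiv:2605.30549.

\bibitem{V} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{W99} T. D. Wooley, \emph{On Weyl's inequality, Hua's lemma, and exponential sums over binary forms}, Duke Math. J. \textbf{100} (1999), 373--423.

\bibitem{W26} T. D. Wooley, \emph{Efficient congruencing in $\Z[t]$ modulo $t^2$}, arXiv:2611.03487.

\bibitem{Y} K. Yeon, \emph{On the density of rational lines on diagonal cubic hypersurfaces}, arXiv:2602.04654.

\bibitem{Z} L. Zhao, Mathematical Reviews item MR3552298; cited from the accounts in \cite{PY,Y}.

\end{thebibliography}

\end{document}
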